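\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\def\T{\mathscr T}\def\OO{\mathscr O}
\def\g{\mathfrak g}\def\uu{\mathfrak u}
\def\hatot{\mathbin{\widehat\otimes}}

\title{Global Maurer-Cartan functors}
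\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global form of the Lurie-Pridham theorem. A pointed, finitely
presented moduli problem without automorphisms is the Maurer-Cartan functor
of a complete differential graded Lie algebra if and only if it preserves
products and Mayer-Vietoris squares. The algebras of coefficients need not be
local or Artinian, and neither descent nor algebraicity is assumed. We also
show that the criterion fails for moduli problems with automorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper asks which moduli problems are governed by complete differential
graded Lie algebras (dglas). Lazarev and Markl \cite{LM} proved that complete
dglas model the opposite of the homotopy category of augmented
$\mathbb Z$-graded commutative differential graded algebras (cdgas), and they
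described each component of the Maurer-Cartan space $\MC_\bullet(\g)$. The
components vary in algebraic families. These families are recorded by the
functor $B\mapsto\MC_\bullet(\g\hatot B)$ which, because $\g$ is complete,
makes sense for every cdga $B$. Our aim is to recognize such functors.

The local version of the problem is solved. Pridham \cite{Pr} and Lurie
\cite{DAGX}, following Schlessinger \cite{Sch}, Hinich \cite{Hi} and others,
showed that a functor on local Artinian cdgas with trivial value on the ground
field comes from a dgla exactly when it preserves pullbacks along surjections.

The known global results are of a different kind. To\"en \cite{To} embedded
cosimplicial algebras into higher stacks and called the resulting objects
affine stacks; see also \cite{DAGVIII}. Mathew and Mondal \cite{MM} extended
the embedding to derived rings bounded on either side. In these works the
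image is described by closure under limits, or by conditions involving the
cohomology of stacks. For \emph{pointed connected} stacks To\"en also gave a
direct criterion, the unipotence of the homotopy sheaves. We treat the
opposite extreme, where there are no homotopy groups and all the information
lies in the moduli of components. Our main result says that here the
Lurie-Pridham condition, imposed on all algebras, together with the
preservation of products, is sufficient.

The difficulty is to pass from squares to infinite totalizations. We first show
that the Mayer-Vietoris condition forces the functor to have enough global
functions to cut it into finitely many affine strata. The device is the
adjunction of primitives, familiar from Picard-Vessiot theory and from
Sullivan's construction of minimal models. We then glue the strata in the
manner of Beauville and Laszlo \cite{BL}. The use of products and of formal
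gluing as properties of a functor of points is suggested by Bhatt's paper
\cite{Bh}.

The passage to totalizations is not formal. We construct a functor with values
in groupoids, a first-order thickening of the classifying stack of the additive
plane, which satisfies all the conditions and comes from no dgla. Thus our
criterion does not characterize all Maurer-Cartan functors. In the presence of
automorphisms we obtain only a sufficient condition, Corollary~\ref{framed}.

\subsection*{Notation and conventions}
The ground field $k$ has characteristic zero. Our cdgas are unital and
cohomologically $\mathbb Z$-graded, and the zero algebra is allowed. We work in
their $\infty$-category, so limits, tensor products, derivations and mapping
spaces are derived. A complex is said to lie in certain degrees if its
cohomology does. It is \emph{connective} if it lies in degrees $\le0$, and
\emph{ordinary} if it lies in degree~$0$.

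Let $\T_n$ be the category of cdgas in degrees $[-n,0]$, and put
$\T=\bigcup_n\T_n$. Objects of $\T$ are called \emph{test algebras}; test
modules are defined in the same way. Functors take values in spaces. For a cdga
$A$ we write $\Spec A$ for the functor $\Map(A,-)$ on $\T$. For $g\in H^0(A)$
we put $A/g^m=A\otimes_{k[t]}k[t]/(t^m)$, where $t\mapsto g$.

A \emph{cosimplicial test algebra} $B^\bullet$ is a cosimplicial object of a
single $\T_n$, and $X(B^\bullet)$ stands for $\Tot X(B^\bullet)$. We call
$B^\bullet$ a \emph{resolution} if $B=\Tot B^\bullet$ is connective. The
functor $X$ \emph{preserves} it if $X(B)\to X(B^\bullet)$ is an equivalence.
For complexes with a common lower bound, each cohomology group of $\Tot$ is
computed by a finite partial totalization. On such complexes $\Tot$ therefore
commutes with filtered colimits, in particular with localization.

A complete dgla is an inverse limit of finite-dimensional nilpotent ones. By
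\cite[Section~9]{LM}, the Chevalley-Eilenberg algebra $\mathcal C(\g)$ of a
complete dgla is cofibrant, and every augmented cdga is quasi-isomorphic to one
of this form. Cofibrancy gives
\begin{equation}\label{mc}
\Map(\mathcal C(\g),B)\simeq
\MC\big(\g\hatot(B\otimes\Omega(\Delta^\bullet))\big)=:\MC_\bullet(\g\hatot B).
\end{equation}

\section{Main results}

A \emph{Mayer-Vietoris square} is a pullback square of cdgas
$B=B_1\times_{B_0}B_2$ whose four corners are test algebras. Given test
algebras $B_0,B_1,B_2$, this means that
$H^0(B_1)\oplus H^0(B_2)\to H^0(B_0)$ is onto. Neither of the two maps need be
onto by itself.

\begin{definition}
A functor $X$ on $\T$ is a \emph{Mayer-Vietoris functor} if it takes
Mayer-Vietoris squares to pullbacks and preserves all products in each $\T_n$.
It is \emph{finitely presented} if it preserves filtered colimits in each
$\T_n$. It is \emph{without automorphisms} if $X(B)$ is a set for every
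ordinary algebra~$B$.
\end{definition}

\begin{theoremA}
Let $X$ be a finitely presented functor without automorphisms. Then $X$ is a
Mayer-Vietoris functor if and only if $X\simeq\Spec A$ for a
$\mathbb Z$-graded cdga $A$. In that case, for each $x\in X(k)$ there is a
complete dgla $\g$ and a natural equivalence
\[
X(B)\simeq\MC_\bullet(\g\hatot B),\qquad B\in\T,
\]
taking $x$ to the zero Maurer-Cartan element.
\end{theoremA}

In particular $X$ satisfies faithfully flat descent, although no topology
occurs in the hypotheses.

\begin{example}
The projective line is not a Mayer-Vietoris functor, as the square
$k=k[t]\times_{k[t,t^{-1}]}k[t^{-1}]$ shows. The line with doubled origin is
one. Indeed, its $B$-points are pairs consisting of a map $k[t]\to B$ and an
idempotent of $B\otimes_{k[t]}k$, and both pieces of data are compatible with
limits. So the functors in Theorem~A need not be separated.
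\end{example}

The first step of the proof is the following structure theorem. A
\emph{function} on a set-valued functor on $\T_0$ is a natural transformation
to the affine line.

\begin{theoremB}
Let $X$ be a finitely presented Mayer-Vietoris functor without automorphisms.
Its restriction to $\T_0$ has a finite chain of subfunctors
\[
X=V_0\supset V_1\supset\dots\supset V_r=\Spec 0
\]
and functions $f_i$ on $V_i$, such that $V_{i+1}$ is the locus $f_i=0$ and the
locus where $f_i$ is invertible is an affine scheme $\Spec S_i$, possibly
empty.
\end{theoremB}

Automorphisms cannot simply be allowed in Theorem~A.

\begin{theoremC}
There is a pointed, finitely presented Mayer-Vietoris functor whose values on
ordinary algebras are groupoids, and whose restriction to $\T_0$ is not
equivalent to $\Spec A$ for any cdga $A$.
\end{theoremC}

They are harmless, however, when a nilpotent framing removes them.

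\begin{corollary}\label{framed}
Let $X$ be a finitely presented Mayer-Vietoris functor, and let $\uu$ be a
finite-dimensional, non-negatively graded nilpotent dgla. Suppose that there is
a map $X\to\MC_\bullet(\uu\hatot-)$ whose fibre over $0$ is without
automorphisms. Then for each $n$ the restriction of $X$ to $\T_n$ is of the
form $\Spec A_n$.
\end{corollary}

Theorem~B is proved in Section~\ref{strata}. Sections~\ref{thick}
and~\ref{resol} show that the functors in Theorem~A preserve resolutions.
Theorem~A and Corollary~\ref{framed} are deduced in Section~\ref{proofA}, with
the help of the Appendix. Theorem~C is proved in Section~\ref{counter}.

\part{Functors without automorphisms}

In this part $X$ is a finitely presented Mayer-Vietoris functor without
automorphisms, except in the proof of Corollary~\ref{framed}.

\section{Affine strata and proof of Theorem~B}\label{strata}

All algebras in this section are ordinary.

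\begin{lemma}\label{primitive}
Let $K\supset k$ be a field, and let $s,t:P\to R$ be maps of $K$-algebras with
$\ker(s-t)=K$. They extend to maps $s,t:P'\to R'$ such that $P'$ is a
polynomial algebra over $P$, and $s-t:P'\to R'$ is onto with kernel $K$.
\end{lemma}

\begin{proof}
Suppose that $\rho\in R$ is not in the image of $s-t$. Extend the two maps to
$P[x]\to R[x]$ by $s(x)=x$ and $t(x)=x+\rho$. Let $p=\sum_{j\le n}p_jx^j$, with
$p_n\ne0$, satisfy $s(p)=t(p)$. The coefficient of $x^n$ shows that $p_n\in K$.
If $n\ge1$, the coefficient of $x^{n-1}$ gives $(s-t)(p_{n-1})=np_n\rho$,
contrary to the choice of $\rho$. So the kernel is still $K$, and $\rho$ is now
in the image. Treat all elements of $R$ in this way by transfinite induction,
and repeat the whole process countably many times.
\end{proof}

Let $V$ be a set-valued functor on $\T_0$ preserving products, Mayer-Vietoris
squares and filtered colimits. A point $u\in V(P)$ is \emph{versal} if $P$ is
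finitely generated and every point of $V$ is an image of $u$. Such a point
exists. Indeed, take representatives $(B_\alpha,x_\alpha)$ of all points with
finitely generated $B_\alpha$. They define a point of $V(\prod B_\alpha)$,
which comes from a finitely generated subalgebra~$P$.

\begin{lemma}\label{generic}
If $P\ne0$, there is a nonzero function $f$ on $V$ such that the locus where
$f$ is invertible is an affine scheme.
\end{lemma}

\begin{proof}
Take representatives of all pairs of maps $\alpha,\beta:P\to B$ with $B$
finitely generated and $\alpha_*u=\beta_*u$. Let $s,t:P\to R$ be their product.
Then $s_*u=t_*u$, and the algebra of functions on $V$ is $O=\ker(s-t)$. A
nonzero nilpotent element of $O$ will serve as $f$, the locus being empty. So
assume that $O$ is reduced, and choose a minimal prime $\mathfrak p\subset O$.
Then $K=O_{\mathfrak p}$ is a field.

Apply Lemma~\ref{primitive} to $s,t:P_{\mathfrak p}\to R_{\mathfrak p}$. The
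map $(s,t)$ and the diagonal give a Mayer-Vietoris square
$K=P'\times_{R'\times R'}R'$. Hence the image of $u$ in $V(P')$ comes from a
point $\xi\in V(K)$. As $P'$ retracts onto $P_{\mathfrak p}$, the points $u$
and $\xi$ agree already in $V(P_{\mathfrak p})$. In particular, evaluation at
$\xi$ is the canonical map $O\to K$.

Since $V$ preserves filtered colimits, there is $f\in O\setminus\mathfrak p$
such that $\xi$ is defined over $S=O[f^{-1}]$ and agrees with $u$ over
$P[f^{-1}]$. The ideal $\mathfrak pP$ is generated by finitely many elements of
$\mathfrak p$, each annihilated by an element of $O\setminus\mathfrak p$. We
may therefore assume that $f\mathfrak p=0$. Then $S\subset K$, so evaluation at
$\xi\in V(S)$ is the canonical map $O\to S$.

Let $x\in V(B)$ be such that $f(x)$ is invertible. Then $x$ is the image of $u$
under a map $P[f^{-1}]\to B$. It is therefore the image of $\xi$ under a map
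$S\to B$, and this map is unique because it must be evaluation at $x$. Thus the
locus in question is $\Spec S$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The locus $f=0$ in $V$ again preserves products, Mayer-Vietoris squares and
filtered colimits, and it has a versal point over $P/fP$. Apply
Lemma~\ref{generic} repeatedly, starting from $V=X$. The process stops because
$P$ is Noetherian.
\end{proof}

We fix $r$, $V_i$, $f_i$ and $S_i$ as in Theorem~B, and denote by
$\xi_i\in V_i(S_i)$ the tautological point.

\section{Nilpotent thickenings}\label{thick}

Let $\Lambda$ be a test algebra, and let $Y$ be a Mayer-Vietoris functor
without automorphisms on test $\Lambda$-algebras. We assume that $Y$ is
accessible on the $\Lambda$-algebras in each $\T_n$. All algebras and maps
below are over $\Lambda$.

For $\eta\in Y(R)$ and a test $R$-module $M$, let $T_\eta(M)$ be the fibre of
$Y(R\oplus M)\to Y(R)$ over $\eta$, and put
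\[
G_\eta(M)=\fib\big(\Der_\Lambda(R,M[1])\to T_\eta(M[1])\big).
\]
A derivation $\delta:R\to M[1]$ defines the square-zero extension
$R^\delta=R\times_{R\oplus M[1]}R$. This is a Mayer-Vietoris square, so
$G_\eta(M)$ is the space of derivations $\delta$ together with a lift of $\eta$
to $R^\delta$. We call $\eta$ \emph{unramified} if
\[
\Omega G_\eta(M)=\fib\big(\Der_\Lambda(R,M)\to T_\eta(M)\big)
\]
is contractible for every ordinary $M$. This holds when $R$ is ordinary and
$\eta:\Spec R\to Y$ is injective on ordinary algebras.

\begin{lemma}\label{universal}
Let $\eta$ be unramified and $n\ge0$. On $R$-modules in degrees $[-n,0]$ the
functor $G_\eta$ is corepresented by a module $L$. If $R'$ is the corresponding
extension of $R$ by $L$, the universal lift $\eta'\in Y(R')$ is unramified.
\end{lemma}

\begin{proof}
The functor $G_\eta$ is reduced and takes pushouts of test modules to
pullbacks. It is therefore $\Omega^\infty$ of an exact functor from bounded
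$R$-modules to spectra. A pullback in the category of modules in degrees
$[-n,0]$ differs from the stable pullback by a module $M[-1]$ with $M$
ordinary. On $M[-1]$ the value of $\Omega^\infty$ is the contractible space
$\Omega G_\eta(M)$. So $G_\eta$ preserves pullbacks in this category. It
preserves products because
\[
R\oplus\textstyle\prod M_\alpha
=R\times_{\prod R}\prod(R\oplus M_\alpha).
\]
An accessible, limit-preserving functor on a presentable category is
corepresentable \cite[Proposition~5.5.2.7]{HTT}. This gives $L$.

For an $R$-module $M$ we have $T_{\eta'}(M)\simeq T_\eta(M)$, since
$R'\oplus M=R'\times_R(R\oplus M)$. Hence there is a fibre sequence
\[
\Der_{R'}(R,M[1])\to G_\eta(M)\to G_{\eta'}(M).
\]
Let $M$ be ordinary. The cotangent complex of $R$ over $R'$ lies in degrees
$\le-1$, and its cohomology in degree $-1$ is $H^0(L)$
\cite[Theorem~7.4.3.1]{HA}. Composition with the universal derivation therefore
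identifies the first term with $\Hom(H^0L,M)$, and the first arrow with the
Yoneda bijection. So $\Omega G_{\eta'}(M)$ is contractible. Every ordinary
$R'$-module is an extension of two ordinary $R$-modules, hence $\eta'$ is
unramified.
\end{proof}

A \emph{thickening} is a map $P^\bullet\to C^\bullet$ of cosimplicial test
algebras such that $C^\bullet$ is ordinary and $H^0(P^\bullet)\to C^\bullet$ is
onto, with kernels nilpotent of a common exponent. It is a finite composite of
square-zero extensions of cosimplicial algebras. This follows from the
Postnikov tower and the powers of the kernel, whose steps are functorially
square-zero extensions \cite[Theorem~7.4.1.26]{HA}.

\begin{proposition}\label{factor}
Let $P^\bullet\to C^\bullet$ be a thickening and $w\in Y(P^\bullet)$. Suppose
that the image of $w$ in $Y(C^\bullet)$ is induced by an unramified point
$\eta\in Y(S)$ along a map $S\to\Tot C^\bullet$. Then there are a finite
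composite $R\to S$ of square-zero extensions of test algebras, a point of
$Y(R)$ over $\eta$, and a map $R\to\Tot P^\bullet$ over $S\to\Tot C^\bullet$
carrying this point to $w$.
\end{proposition}

\begin{proof}
Factor the thickening into square-zero extensions. Consider one of them,
$Q'^\bullet\to Q^\bullet$, by a cosimplicial module $M^\bullet$ in degrees
$[-n,0]$. Assume that the image of $w$ in $Y(Q^\bullet)$ is induced by an
unramified $\eta\in Y(R)$. The algebras $R\times_{Q^\bullet}Q'^\bullet$ are
square-zero extensions of $R$ by $M^\bullet$. By the Mayer-Vietoris property,
$\eta$ and $w$ define a lift of $\eta$ to these extensions, that is, a point of
\[
\Tot G_\eta(M^\bullet)=\Tot\Map(L,M^\bullet).
\]
It yields a map $R'\to\Tot Q'^\bullet$ carrying $\eta'$ to the image of $w$.
Since $\eta'$ is unramified by Lemma~\ref{universal}, we can continue.
\end{proof}

The next lemma lifts the functions $f_i$, up to a power, through a thickening.

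\begin{lemma}\label{lift}
Let $\Lambda=k$, and suppose that $Y$ agrees with $X$ on ordinary algebras. Let
$P^\bullet\to C^\bullet$ be a thickening, and let $w\in Y(P^\bullet)$ have its
image in $V_i(C^\bullet)$. Put $f=f_i(w)\in H^0(\Tot C^\bullet)$.
\begin{enumerate}
\item Some positive power of $f$ lifts to $g\in H^0(\Tot P^\bullet)$.
\item For any such $g$, the image of $w$ in $Y(P^\bullet[g^{-1}])$ is induced
by a point of $Y(R)$ along a map $R\to(\Tot P^\bullet)[g^{-1}]$, where $R$ is a
test algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P^\bullet_f$ be obtained by inverting, in each cosimplicial degree, any
lift of $f$. It is a thickening of $C^\bullet[f^{-1}]$, over which $w$ is
induced by the unramified point $\xi_i$. Proposition~\ref{factor} gives a map
$R\to\Tot P^\bullet_f$. This proves (2), because
$P^\bullet_f=P^\bullet[g^{-1}]$. Lifting $f_i(\xi_i)$ to $H^0(R)$, we also
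obtain a lift $\varphi\in H^0(\Tot P^\bullet_f)$ of $f$.

For (1), we show by induction along the square-zero extensions that there is
$g$ which maps to $f^N$ and localizes to the image of $\varphi^N$, for some
$N\ge1$. Let $D'\to D$ be the totalization of one step, with fibre $M$, and
suppose that $g\in H^0(D)$ has been found. In the exact sequence
\[
H^0(M)\xrightarrow{\ \iota\ }H^0(D')\longrightarrow H^0(D)
\xrightarrow{\ \delta\ }H^1(M)
\]
the map $\delta$ is a derivation and the image of $\iota$ has square zero. The
localized step gives a similar sequence, with $D[g^{-1}]$ and $M[g^{-1}]$ in
place of $D$ and $M$. There $g$ lifts to $\varphi^N$, so $g^a\delta(g)=0$ for
some $a$. Thus $\delta(g^{a+1})=0$. Replacing $g$ by this power, we may assume
that it lifts to $g'\in H^0(D')$.

The localization of $g'$ has the form $\varphi^N+\iota(\mu/g^b)$ with
$\mu\in H^0(M)$. For $c>b$ the element $g'^{\,c}-\iota(c\,g^{c-1-b}\mu)$ lifts
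$g^c$ and localizes to $\varphi^{Nc}$, as required.
\end{proof}

\section{Descent along resolutions}\label{resol}

Let $B^\bullet$ be a resolution of $B$. For $z\in X(B^\bullet)$ denote by
$\Phi(z)$ the fibre of $X(B)\to X(B^\bullet)$ over $z$. We begin with points
that lie over a single stratum.

\begin{lemma}\label{onestratum}
Let $B^\bullet\to C^\bullet$ be a thickening. If the image of $z$ lies in
$V_i(C^\bullet)$ and $f_i(z)$ is invertible, then $\Phi(z)$ is contractible.
\end{lemma}

\begin{proof}
The element $g\in H^0(B)$ given by Lemma~\ref{lift}(1) is invertible in every
$B^s$, hence in $B$. So $\Phi(z)$ is nonempty by Lemma~\ref{lift}(2). It
remains to show that all iterated path spaces of $\Phi(z)$ are nonempty.

Take two points of $\Phi(z)$, with underlying points $x,x'\in X(B)$. For a test
$B$-algebra $B'$ let $Y(B')$ be the space of paths from $x$ to $x'$ in $X(B')$.
The functor $Y$ satisfies the assumptions of Section~\ref{thick} with
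$\Lambda=B$. The space of paths between our two points is a fibre of
$Y(B)\to Y(B^\bullet)$.

Let $S$ be the image of $H^0(B)$ in $C^0$. The equations
$f_0=\dots=f_{i-1}=0$ can be checked successively in $C^0\supset S$, so the
images of $x$ and $x'$ lie in $V_i(S)$. At both of them a power of $f_i$ equals
the image of the unit $g$. They are thus given by two maps $S_i\to S$, which
coincide because they do so in $C^0$. We obtain a point of $Y(S)$. It is
unramified, as $H^0(B)\to S$ is onto. The set $Y(C^\bullet)$ has only one
element, so Proposition~\ref{factor} applies to every $w\in Y(B^\bullet)$. It
shows that $w$ is induced along a $B$-algebra map $R\to\Tot B^\bullet=B$, and
so comes from $Y(B)$.

The higher path spaces are treated in the same way. For them the corresponding
functor has contractible values on ordinary algebras, so the required point
over $S$ exists automatically.
\end{proof}

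\begin{proposition}\label{descent}
The functor $X$ preserves resolutions.
\end{proposition}

\begin{proof}
We prove the following by descending induction on $i$: for every resolution
$B^\bullet$ and thickening $B^\bullet\to C^\bullet$, the space $\Phi(z)$ is
contractible whenever the image of $z$ lies in $V_i(C^\bullet)$. The
proposition is the case $i=0$, $C^\bullet=H^0(B^\bullet)$. If $i=r$, then
$C^\bullet=0$, so $B^\bullet=0$ and there is nothing to prove.

Let $i<r$, and let $g\in H^0(B)$ lift a power of $f=f_i(z)$. For a test
$B$-algebra $E$ put $\widehat E=\lim_mE/g^m$. The transition maps are onto in
degree $0$, so $\widehat E$ is a test algebra. A sequential limit is a pullback
of products, hence $X(\widehat E)=\lim_mX(E/g^m)$. Since $g$ acts invertibly on
the fibre of $E\to\widehat E$, we also have a Mayer-Vietoris square
$E=\widehat E\times_{\widehat E[g^{-1}]}E[g^{-1}]$. Thus
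\begin{equation}\label{glue}
X(E)\simeq\Big(\lim_mX(E/g^m)\Big)
\times_{X(\widehat E[g^{-1}])}X(E[g^{-1}])
\end{equation}
naturally in $E$. The three operations
\[
E\mapsto E/g^m,\qquad E\mapsto E[g^{-1}],\qquad E\mapsto\widehat E[g^{-1}]
\]
commute with $\Tot$, so each turns $B^\bullet$ into a resolution. For the last
two, the fibre over the image of $z$ is contractible by
Lemma~\ref{onestratum}. For the first it is contractible by induction, because
$B^\bullet/g^m$ is a thickening of the ordinary quotient
$C^\bullet/fC^\bullet$, over which $z$ lies in $V_{i+1}$. Applying
\eqref{glue} to $B$ and to $B^\bullet$ exhibits $\Phi(z)$ as a limit of
contractible spaces.
\end{proof}

\section{Proofs of Theorem~A and Corollary~\ref{framed}}\label{proofA}

\begin{proof}[Proof of Theorem~A]
A functor $\Spec A$ is clearly Mayer-Vietoris. A point of $(\Spec A)(k)$ is an
augmentation of $A$, so the last assertion follows from the first and
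\eqref{mc}. It remains to represent our functor $X$.

Being accessible on each $\T_m$, the functor $X$ is a small colimit of functors
$\Spec B_\alpha$ with $B_\alpha\in\T$. Let $P^\bullet$ be the cosimplicial
replacement of the diagram $(B_\alpha)$. Its terms are products of the
$B_\alpha$, hence connective. Put
\[
P_m^\bullet=\tau^{\ge-m}P^\bullet,\qquad A_m=\Tot P_m^\bullet,\qquad
A=A_\infty=\Tot P^\bullet=\lim_mA_m .
\]
By Propositions~\ref{descent} and~\ref{represent}, $X\simeq\Spec A_m$ on
$\T_m$, compatibly as $m$ varies. We must show that $A$ represents $X$ on all
of $\T$.

The tautological point of $X$ over $C_0^\bullet=H^0(P^\bullet)$ allows us to
define $C_{i+1}^\bullet=C_i^\bullet/f_iC_i^\bullet$. For $m\le\infty$, an
\emph{adapted sequence} for $A_m$ consists of algebras and classes
\[
E_0=A_m,\qquad g_i\in H^0(E_i),\qquad E_{i+1}=E_i/g_i\qquad(0\le i<r),
\]
such that $g_i$ maps to a positive power of $f_i$ in $C_i^\bullet$. This makes
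sense inductively: $E_i$ is the totalization of
$P_m^\bullet\otimes_{A_m}E_i$, whose $H^0$ is a nilpotent extension of
$C_i^\bullet$, of bounded exponent. In particular $E_r=0$. Put
$U_i=E_i[g_i^{-1}]$. An adapted sequence for $A_m$ induces one for each smaller
$m$. We record two facts.

\smallskip
(a) \emph{If $M$ is an $A_m$-module and every $M\otimes_{A_m}U_i$ lies in
degrees $\le c$, then $M$ lies in degrees $\le c+r$.} Indeed, suppose that a
module $N$ has $N/g$ and $N[g^{-1}]$ in degrees $\le e$. For $j>e+1$ the action
of $g$ on $H^j(N)$ is both injective and locally nilpotent, so $H^j(N)=0$. Apply
this to $N=M\otimes_{A_m}E_i$ for $i=r-1,\dots,0$.

\smallskip
(b) \emph{For finite $m$ adapted sequences exist, and for each of them all the
$U_i$ are connective.} Existence follows from Lemma~\ref{lift}(1) with
$Y=\Spec A_m$. By Lemma~\ref{lift}(2), the map $A_m\to U_i$ factors through a
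test algebra $R$. So $U_i$ is a retract of $R\otimes_{A_m}U_i$. The latter is
obtained from $R$ by quotients and a localization, and is therefore connective.

\smallskip
Let $m\le m'<\infty$, and choose an adapted sequence for $A_{m'}$. The algebras
$U_i$ and $U_i\otimes_{A_{m'}}A_m$ are connective by (b), and they have the
same maps to objects of $\T_m$. Hence they have the same cohomology in degrees
$\ge-m$. By (a), the cone of $A_{m'}\to A_m$ lies in degrees $\le r-m-1$.
Passing to the limit over $m'$, we find that the cone $Q_m$ of $A\to A_m$ lies
in degrees $\le r-m$.

Quotients and localizations preserve upper bounds. So for $m>r$ the classes
$g_i$ of an adapted sequence for $A_m$ lift, one after another, to an adapted
sequence for $A$, and the algebras $U_i$ of the lifted sequence are again
connective. Fix this sequence.

Now let $A\to B$ be a map with $B\in\T_n$. For every $m$, the module
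\[
(Q_m\otimes_AB)\otimes_AU_i=(Q_m\otimes_AU_i)\otimes_{U_i}(B\otimes_AU_i)
\]
lies in degrees $\le r-m$, because $U_i$ and $B\otimes_AU_i$ are connective. By
(a), $Q_m\otimes_AB$ lies in degrees $\le2r-m$. If $m\ge n+2r+2$, the map
$B\to B\otimes_AA_m$ is thus an isomorphism on cohomology in degrees $\ge-n$,
and its space of retractions is contractible. This space is the fibre of
$\Map(A_m,B)\to\Map(A,B)$ over the given map. We conclude that
$X(B)\simeq\Map(A_m,B)\simeq\Map(A,B)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{framed}]
Put $W=\Spec\mathcal C(\uu)$, and let $F$ be the fibre of $X\to W$. The algebra
$\mathcal C(\uu)$ is built from finitely many generators of positive degree.
Hence $W$ is finitely presented, and $W(B)$ is connected for $B\in\T$. The
functor $W$ preserves resolutions, and so does $F$ by
Proposition~\ref{descent}. As $W(B)$ is connected, $X$ preserves them too. On
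each $\T_n$ the values of $W$ and $F$, and hence those of $X$, are uniformly
truncated. So Proposition~\ref{represent} applies.
\end{proof}

\part{Functors with automorphisms}

\section{Proof of Theorem~C}\label{counter}

Let $U$ be the spectrum of $k[v_0,v_1,v_2]/(v_0,v_1,v_2)^2$. We define a
groupoid scheme with objects $U$ and arrows $\Gamma=U\times\mathbb A^2$. The
arrow $(v,a)$ goes from $v$ to
\[
a\cdot v=(v_0,\ v_1+a_1v_0,\ v_2+a_2v_0).
\]
The composite of $(v,a)$ and $(a\cdot v,b)$ is $(v,\,a+b+c(a,b;v))$, where, for
$i=1,2$,
\[
c_i(a,b;v)=\int_{[0,a,a+b]}(v_i+x_iv_0)\,dx_1dx_2
=\frac{\det(a,b)}2\Big(v_i+\frac{2a_i+b_i}3\,v_0\Big).
\]
Adding multiples of the $v_j$ to $a$ or $b$ changes neither $c$ nor $a\cdot v$.
Associativity thus reduces to the identity
\[
c(a,b;v)+c(a+b,e;v)=c(b,e;a\cdot v)+c(a,b+e;v),
\]
which is Stokes' formula for a degenerate tetrahedron in the plane. The
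identity of $v$ is $(v,0)$, and the inverse of $(v,a)$ is $(a\cdot v,-a)$.

The source map is flat, so the nerve $\Gamma_\bullet(B)$ is a groupoid object
in spaces for each test algebra $B$. Let $X(B)$ be its realization, pointed by
$v=0$. The functor $X$ is finitely presented, and its values on ordinary
algebras are groupoids. Theorem~C follows from the next two lemmas.

\begin{lemma}
$X$ is a Mayer-Vietoris functor.
\end{lemma}

\begin{proof}
The map $U(B)\to X(B)$ is onto on components, and the path spaces of $X(B)$ are
the fibres of $\Gamma(B)\to U(B)^2$. It follows that $X$ preserves products. It
also follows that, for a Mayer-Vietoris square, the map
$X(B)\to X(B_1)\times_{X(B_0)}X(B_2)$ is an inclusion of components.

A point of the target consists of $v'\in U(B_1)$, $v''\in U(B_2)$ and an arrow
$\gamma$ between their images over $B_0$. It comes from $U(B)$ if the
coordinate $a\in H^0(B_0)^2$ of $\gamma$ is zero, since $\gamma$ is then
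homotopic to the identity through arrows with the same source. Without changing
the component, we may move $v'$ and $v''$ along arrows with arbitrary
coordinates $a'\in H^0(B_1)^2$ and $a''\in H^0(B_2)^2$.

Let $\mathfrak n\subset H^0(B_0)$ be the ideal generated by the coordinates of
$v'$. It has square zero and is unchanged by such a move. Modulo $\mathfrak n$
the move replaces $a$ by $a-a'+a''$, so we can arrange that the entries of $a$
lie in $\mathfrak n$. Then $v'$ and $v''$ have the same coordinates $v_j$ in
$H^0(B_0)$, and we can write $a=\sum_j(\alpha_j'-\alpha_j'')v_j$ with
$\alpha'_j\in H^0(B_1)^2$ and $\alpha''_j\in H^0(B_2)^2$. Now move by
$a'=\sum\alpha'_jv'_j$ and $a''=\sum\alpha''_jv''_j$. The correction $c$
vanishes on arguments in $\mathfrak n$, so $a$ becomes zero.
\end{proof}

\begin{lemma}
The restriction of $X$ to $\T_0$ is not of the form $\Spec A$.
\end{lemma}

\begin{proof}
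Otherwise $X$ preserves resolutions in $\T_0$. By Proposition~\ref{represent}
we may then take $A=\Tot\OO(\Gamma_\bullet)$, augmented by the base point. We
compute its cohomology. Give $a_1,a_2$ weight $1$, give $v_1,v_2$ weight $-1$,
and give $v_0$ weight $-2$. All structure maps are homogeneous, so $A$ is
graded by weight.

Let $G=\mathbb G_a^2$, and let $V$ be the $G$-module spanned by $v_0,v_1,v_2$.
The ideal generated by $V$ gives an exact sequence of cochain complexes
\[
0\to C^*(G,V)\to\OO(\Gamma_\bullet)\to C^*(G,k)\to0 .
\]
In characteristic zero the cohomology of $G$ is that of its Lie algebra. Hence
$H^*(G,k)$ is exterior on classes $\theta_1,\theta_2$ of weight $1$, and
$H^*(G,V)$ is computed by $\bigwedge(\theta_1,\theta_2)\otimes V$ with $dv_0=0$
and $dv_i=\theta_iv_0$. With $\omega=\theta_1\theta_2$, a basis of $H^*(G,V)$
is
\[
v_0;\qquad\theta_1v_1,\ \ \theta_2v_2,\ \ \theta_1v_2+\theta_2v_1;\qquad
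\omega v_1,\ \ \omega v_2 .
\]
The coboundary of the cochain $a_i$ is $\pm c_i$. So the connecting map takes
$\theta_i$ to a nonzero multiple of $\omega v_i$. The reduced cohomology of $A$
therefore consists of one class of degree $0$ and weight $-2$, three classes of
degree $1$ and weight $0$, and the class $\omega$ of degree $2$ and weight $2$.
All of them satisfy
\begin{equation}\label{pure}
\text{weight}=2(\text{degree}-1).
\end{equation}

Let $L$ be the fibre of the cotangent complex of $A$ at the augmentation. It is
computed by the Harrison complex, which we filter by word length. The first
page is spanned by words $[x_1|\cdots|x_s]$ in the reduced cohomology, of
degree $1+\sum(|x_j|-1)$, and these satisfy \eqref{pure} as well. The
differentials preserve the weight and raise the degree, so they all vanish. In
particular $\omega$ survives and $H^2(L)\ne0$.

The fibre of $\Map(A,k[\epsilon]/(\epsilon^2))\to\Map(A,k)$ over the
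augmentation is $\Map_k(L,k)$. Its second homotopy group is $H^2(L)^*\neq0$.
This is impossible, because $X$ takes ordinary algebras to groupoids.
\end{proof}

\appendix

\section{Functors that preserve resolutions}

The statement proved here is a variant of results of To\"en \cite{To} and of
Mathew and Mondal \cite{MM}, and the method is essentially theirs. We include
the proof because we need a version that involves no sheafification.

Fix $n$ and consider functors on $\T_n$. A functor is \emph{small} if it is a
small colimit $Z=\colim\Spec B_\alpha$ with $B_\alpha\in\T_n$. Accessible
functors are small; in particular so is $\Spec E$ for any cdga $E$. Put
$\OO(Z)=\lim B_\alpha$, so that $\Map(Z,\Spec E)=\Map(E,\OO(Z))$. The
cosimplicial replacement $P_Z^\bullet$ of the diagram $(B_\alpha)$ satisfies
\begin{equation}\label{replace}
\Tot P_Z^\bullet=\OO(Z),\qquad\Map(Z,Y)\simeq Y(P_Z^\bullet)
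\end{equation}
for every functor $Y$ that preserves products.

\begin{proposition}\label{represent}
Let $Y$ be a small functor on $\T_n$ with uniformly truncated values. If $Y$
preserves products and resolutions, then $Y\to\Spec\OO(Y)$ is an equivalence.
\end{proposition}

A Mayer-Vietoris functor without automorphisms has $n$-truncated values on
$\T_n$. Indeed, the nonempty fibres along the Postnikov tower of a test algebra
are spaces $T_\eta(M[j])$ with $M$ ordinary and $j\le n$, and
$\Omega^jT_\eta(M[j])=T_\eta(M)$ is a set.

Let $E$ be a cdga in degrees $\ge-n$. A \emph{cover} $E\to E'$ is a transfinite
composite of extensions, each of which freely adjoins a variable of degree
$\ge0$ with a prescribed cocycle as its differential. Covers are stable under
composition and base change, and they have the following properties.
\begin{enumerate}
\item Every $E$ has a cover in $\T_n$, obtained by repeatedly killing all
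classes of positive degree; the lower bound is kept by (3).
\item Every map from $E$ to a test algebra extends to $E'$, because the
obstructions have positive degree. So $\Spec E$ is the realization of the
\v Cech nerve of $\Spec E'\to\Spec E$.
\item The module $E'/E$ is a transfinite extension of modules $E[-j]$ with
$j\ge0$. Hence $-\otimes_EE'$ preserves lower bounds, and it commutes with
totalizations of modules having a common lower bound.
\item $E=\Tot E'^{\otimes_E(\bullet+1)}$. Indeed, the fibre of the map to the
$s$-th partial totalization is $((E'/E)[-1])^{\otimes_E(s+1)}$, which lies in
degrees $\ge s+1-n$.
\end{enumerate}
We say that a functor $F$ has \emph{descent} if
$F(E)=\Tot F(E'^{\otimes_E(\bullet+1)})$ for all covers.

\begin{lemma}\label{compare}
Consider a full subcategory, closed under covers, of the algebras in degrees
$\ge-n$ over a fixed cdga. Let $F\to F'$ be a map of functors on it which have
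descent and uniformly truncated values. If the map is an equivalence on the
objects lying in $\T_n$, then it is an equivalence.
\end{lemma}

\begin{proof}
Passing to a fibre, we must show that an $m$-truncated functor $H$ with descent
is contractible if it is so on test algebras. Let $m=-1$, and cover $E$ by a
test algebra $E'$. All the spaces $H(E'^{\otimes_E(s+1)})$ are nonempty, hence
contractible, and so is $H(E)$. For larger $m$, the functors of paths between
two points of $H$ are contractible by induction. So $H$ is $(-1)$-truncated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{represent}]
By (2) and (4), both $E\mapsto E$ and $E\mapsto\OO(\Spec E)$ have descent.
Lemma~\ref{compare}, applied to the spaces of maps into them from each complex
$k[-j]$, gives
\begin{equation}\label{functions}
\OO(\Spec E)=E\quad\text{for every $E$ in degrees $\ge-n$.}
\end{equation}

Put $P^\bullet=P_Y^\bullet$ and $A=\OO(Y)$. For a cover $A\to E$ let $Z_E$ be
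the realization of the simplicial functor $\Spec(P^\bullet\otimes_AE)$.
Consider the map
\[
\Map(\Spec E,Y)\longrightarrow\Map(Z_E,Y).
\]
Both sides have descent in $E$, by (2). By \eqref{functions} and (3),
\[
\OO(Z_E)=\Tot(P^\bullet\otimes_AE)=E.
\]
If $E\in\T_n$, it follows that $P^\bullet_{Z_E}$ is a resolution of $E$, and
our map is an equivalence by \eqref{replace}. By Lemma~\ref{compare} it is an
equivalence for $E=A$ as well. Thus
\[
\Map(\Spec A,Y)\simeq Y(P^\bullet)\simeq\Map(Y,Y).
\]
By \eqref{functions} we also have
$\Map(\Spec A,\Spec A)\simeq\Map(Y,\Spec A)$. Both equivalences are induced by
the map $Y\to\Spec A$, which is therefore invertible.
\end{proof}

\end{document}
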